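\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{question}{Question}[section]

\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Convexity breaking via quadratic barriers]{Convexity breaking for the quasi-static droplet model via quadratic barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chau and Weinkove showed that a convex droplet can lose its convexity immediately under the quasi-static model. We give a simpler proof, which traps the height of a thin droplet between two quadratic polynomials. The proof applies to every velocity law that is not concave.
\end{abstract}

\maketitle

\section{Introduction}

In the quasi-static model, a liquid droplet of unit volume is described at time $t\ge 0$ by the region $\Omega_t \subset \mathbb{R}^n$ that it wets and by its height $u(\cdot,t)$ over this region. These satisfy
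\begin{equation} \label{dm}
\begin{aligned}
 -\Delta u &= \lambda_t && \textrm{in } \Omega_t, \\
 u &= 0 && \textrm{on } \partial \Omega_t, \\
 V &= F(|Du|) && \textrm{on } \partial \Omega_t, \\
 \int_{\Omega_t} u &= 1. &&
\end{aligned}
\end{equation}
Here $V$ denotes the outward normal velocity of $\partial\Omega_t$, and the last equation fixes the constant $\lambda_t>0$. Throughout, the velocity law $F:(0,\infty)\to\mathbb{R}$ is analytic with $F'>0$. The standard examples are $F(r)=r^2-1$ and $F(r)=r^3-1$.

Weak solutions of \eqref{dm} were studied by Glasner-Kim \cite{GlK} and Grunewald-Kim \cite{GK}, and long time behavior by Feldman-Kim \cite{FK}. Escher-Guidotti \cite{EG} proved that a smooth bounded initial domain $\Omega_0$ gives rise to a unique classical solution for a short time. The following question appears in \cite[p.~822]{FK}.

\begin{question}
If $\Omega_0$ is convex, must $\Omega_t$ remain convex?
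\end{question}

Chau-Weinkove \cite{CW} proved that the answer is no, and that convexity can be lost instantaneously, provided that
\begin{equation} \label{assumption}
 \lim_{r \rightarrow 0^+} \frac{F''(r)}{F'(r)} \ge \gamma \quad \textrm{for some } \gamma>0.
\end{equation}
The purpose of this note is to give a simpler proof of their theorem. Condition \eqref{assumption} forces $F''>0$ near $0$, and we need only that $F''$ is positive somewhere.

\begin{theorem}\label{mainthm}
Suppose that $F''(r)>0$ for some $r>0$, as is the case under \eqref{assumption}. Then there are a smooth bounded convex domain $\Omega_0\subset\mathbb{R}^2$ and a number $\delta>0$ such that the classical solution $\Omega_t$ of \eqref{dm} starting from $\Omega_0$ is non-convex for every $t\in(0,\delta]$.
\end{theorem}

We keep the strategy of \cite{CW}, which is to round the corners of a triangle and to show that the initial velocity fails the midpoint test for concavity along a flat side. What changes is the way this velocity is estimated. The proof in \cite{CW} starts from the cubic solution on an equilateral triangle and computes the second derivative of its velocity. It then exhausts the triangle by smooth domains, uses elliptic estimates up to the boundary to show that the solutions converge with their gradients, and identifies the limit.

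We use a thin triangle instead. On a single rounded triangle, the maximum principle traps the solution between two quadratic polynomials, and this shows that $|Du|$ is nearly linear along a flat side. The velocity then inherits the failure of concavity directly from $F$. No sequence of domains, convergence argument or derivative of the velocity is needed.

The two polynomials are classical: they solve the torsion problem $-\Delta w=2$ on a wedge and on an ellipse inscribed in it. The first is also the usual approximation to the torsion function of a thin domain. For general results on that approximation see Beck \cite{B}, and for the boundary gradient see Li-Xie-Yang-Yao \cite{LXYY}. We do not use these results.

Section \ref{sectionshort} recalls the notion of classical solution, and Section \ref{sectionproof} contains the proof of Theorem \ref{mainthm}.

\section{Short time existence} \label{sectionshort}

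We state the result of \cite{EG} in the form given in \cite[Section 2]{CW}. Its only role is to provide the solution to which Theorem \ref{mainthm} refers.

Fix $\alpha\in(0,1)$. A bounded domain $\Omega$ with $C^{2+\alpha}$ boundary carries a unique solution in $C^{2+\alpha}(\ov{\Omega})$ of the Dirichlet problem for $-\Delta u=\textrm{const}$ \cite[Theorem 6.14]{GT}. Hence there is exactly one $u\in C^{2+\alpha}(\ov\Omega)$, and one constant $\lambda$, with
\begin{equation}\label{height}
-\Delta u=\lambda \ \textrm{ in } \Omega, \qquad u=0 \ \textrm{ on } \partial\Omega, \qquad \int_\Omega u=1.
\end{equation}
We call $u$ the \emph{height function} of $\Omega$.

Let $\Omega_0$ be a smooth bounded domain, with boundary $\Gamma_0$ and outward unit normal $\nu$. A \emph{classical solution} of \eqref{dm} on $[0,T]$ is a family of bounded domains $\Omega_t$ with
$$\partial\Omega_t=\{p+\rho(p,t)\nu(p) \ | \ p\in\Gamma_0\},$$
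whose outward normal velocity is $F(|Du|)$, where $u$ is the height function of $\Omega_t$. Here
$$\rho \in C([0,T], C^{2+\alpha}(\Gamma_0)) \cap C^1([0,T], C^{1+\alpha}(\Gamma_0)), \qquad \rho(\cdot,0)=0,$$
and $\rho(\cdot,t)$ is small enough in $C^1$ for the normal graph to be an embedded hypersurface.

\begin{theorem}[Escher-Guidotti \cite{EG}] \label{thmEG}
For each smooth bounded domain $\Omega_0$ there is a $T>0$ such that \eqref{dm} has a unique classical solution on $[0,T]$ starting from $\Omega_0$.
\end{theorem}

At $t=0$ the normal velocity is $\partial\rho/\partial t$. So if $u$ is the height function of $\Omega_0$, then for each $p\in\Gamma_0$,
\begin{equation}\label{expansion}
\rho(p,t)=t\,F(|Du(p)|)+o(t) \quad \textrm{as } t\to0^+.
\end{equation}

\section{Proof of Theorem \ref{mainthm}} \label{sectionproof}

Write $(x,y)$ for the coordinates on $\mathbb{R}^2$. The following lemma, in which $F$ plays no part, produces a droplet whose slope along a flat side is nearly linear and runs through any prescribed range.

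\begin{lemma}\label{initialdata}
Let $0<a<b$ and $\ve>0$. There are a number $L>0$ and a smooth bounded convex domain $\Omega_0\subset\{y>0\}$, with height function $u$, such that for every $s\in[a,b]$ we have $(Ls,0)\in\partial\Omega_0$ and
\begin{equation}\label{slope}
\frac{s}{1+\ve^2}\le |Du(Ls,0)|\le s.
\end{equation}
\end{lemma}

\begin{proof}
Round off the corners of the triangle $\{0<y<\ve x,\ x<3b\}$ to get a smooth convex subdomain $U$ which agrees with the triangle in the strip $a/2\le x\le 2b$. Let $w>0$ solve $-\Delta w=2$ in $U$ with $w=0$ on $\partial U$. Fix $s\in[a,b]$ and put
$$q=y(\ve x-y), \qquad \varphi=\frac{q-\ve^2(x-s)^2}{1+\ve^2}.$$
Then $-\Delta q=-\Delta\varphi=2$, and $0\le q\le \ve^2x^2/4$ on $\ov U$.

We claim that $\varphi\le0$ on $\partial U$. At boundary points in the strip, $q=0$. At the other boundary points, $x\le s/2$ or $x\ge 2s$, so $|x-s|\ge x/2$ and hence $q\le\ve^2(x-s)^2$. This proves the claim.

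Thus $\varphi\le w\le q$ on $\partial U$, and so on all of $\ov U$ by the maximum principle. All three functions vanish at $(s,0)$. Comparing their $y$-derivatives there, and noting that $w_x(s,0)=0$, we obtain
\begin{equation}\label{wslope}
\frac{\ve s}{1+\ve^2}\le |Dw(s,0)|\le \ve s.
\end{equation}

It remains to rescale. Set $M=\int_U w$ and $L=(\ve/M)^{1/3}$. The dilated domain $\Omega_0=LU$ has height function
$$u(x,y)=\frac{w(x/L,y/L)}{L^2M}.$$
Therefore $|Du(Ls,0)|=|Dw(s,0)|/\ve$, and \eqref{wslope} becomes \eqref{slope}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Choose $0<a<b$ with $F''>0$ on $[a,b]$, and let $m=(a+b)/2$. Then $2F(m)<F(a)+F(b)$, so by continuity we can fix $\ve>0$ with
$$2F(m)<F\Big(\frac{a}{1+\ve^2}\Big)+F\Big(\frac{b}{1+\ve^2}\Big).$$
Take $L$, $\Omega_0$ and $u$ from Lemma \ref{initialdata}, and write $V(s)=F(|Du(Ls,0)|)$. Since $F$ is increasing, \eqref{slope} gives
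\begin{equation}\label{midpoint}
2V(m)<V(a)+V(b).
\end{equation}

We now conclude as in \cite{CW}. Let $\Omega_t$ be the solution given by Theorem \ref{thmEG}. On the flat side $\nu=(0,-1)$, so $\partial\Omega_t$ contains the graph
$$\{(Ls,g(s,t)) \ | \ a\le s\le b\}, \qquad g(s,t):=-\rho((Ls,0),t),$$
and for small $t$ the domain $\Omega_t$ lies locally above this graph. If $\Omega_t$ were convex, then $g(\cdot,t)$ would be a convex function. But by \eqref{expansion} and \eqref{midpoint},
$$g(a,t)+g(b,t)-2g(m,t)=-t\,\big(V(a)+V(b)-2V(m)\big)+o(t)<0$$
for all $t$ in some interval $(0,\delta]$. Hence $\Omega_t$ is non-convex for each such $t$.
\end{proof}

\end{document}
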